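# A short proof of Beil's theorem on Morita equivalences and Azumaya loci of dimer algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\to A'$ be a cyclic contraction of dimer algebras. Beil determined the central primes at which $A$ and $A'$ are locally Morita equivalent, and described the Azumaya locus of $A$. We give a short proof of the full theorem. It uses no structure theory of non-cancellative pairs. It also proves the description of the noetherian locus that the original proof takes as input.

## 1. The theorem

### Setting

We follow [1]. The field $k$ is uncountable, algebraically closed and of characteristic zero. Paths compose from right to left.

A *dimer quiver* is a finite quiver $Q$ embedded in the torus so that each face is a disc bounded by an oriented cycle of length at least 2, called a *unit cycle*. Its *dimer algebra* $A$ is $kQ$ modulo the relations $p=q$ whenever $pa$ and $qa$ are unit cycles for some arrow $a$. It is *non-cancellative* if there are paths $p\ne q$ and $r$ in $A$ with $rp=rq\neq0$ or $pr=qr\ne0$.

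A *perfect matching* is a set $D$ of arrows containing exactly one arrow of each unit cycle. It is *simple* if $Q\setminus D$ is strongly connected. Write $\deg_D p$ for the number of arrows of a path $p$ that lie in $D$, counted with multiplicity. Call $p$ *$D$-free* if $\deg_Dp=0$.

Let $Q'$ be a dimer quiver obtained from $Q$ by contracting a set $Q_1^*$ of arrows. It carries the induced embedding, so its unit cycles are the nontrivial images of those of $Q$. Assume that contraction induces a linear map $\psi\colon A\to A'$ of dimer algebras, with $A$ non-cancellative and $A'$ cancellative.

Let $B$ be the polynomial ring with one variable $x_D$ for each simple matching $D$ of $Q'$. The *weight* of a path $p$ of $Q$ or $Q'$ is
$$\bar p=\prod_D x_D^{\deg_Dp}\in B .$$
Weights extend linearly to each $e_jAe_i$ and $e_jA'e_i$. We assume that $\psi$ is *cyclic*: the weights of the cycles of $Q$ generate the same subalgebra $S\subseteq B$ as the weights of the cycles of $Q'$.

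Let $Z$ and $Z'$ be the centers of $A$ and $A'$. For central $z$, the equations $az=za$ show that $\bar z:=\overline{ze_i}\in S$ is independent of the vertex $i$. Let $\hat Z\subseteq S$ be the image of $Z$.

The statement of Beil's theorem presupposes the following facts, recalled in [1, §1]. They are the only results on dimer algebras that we quote.

* **(F1)** Each weight map $e_jA'e_i\to B$ is injective [3, Proposition 4.30].
* **(F2)** The map $Z'\to S$, $z\mapsto\bar z$, is an isomorphism [4, Proposition 2.1(7)].
* **(F3)** The kernel of $Z\to \hat Z$ is the nilradical of $Z$ [2; 5, Theorem 1.1].

The first two concern only the cancellative algebra $A'$, and we identify $Z'=S$. The third serves only to match Beil's notation: it identifies primes $\mathfrak p$ of $Z$ with primes $\hat{\mathfrak p}$ of $\hat Z$. If "prime of $Z$" is read as "preimage of a prime of $\hat Z$", nothing below uses (F3).

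Let $\mathfrak z_0\in\operatorname{Max}Z$ be the annihilator of the vertex simple modules. Put $n=|Q_0|$ and
$$U=\{\mathfrak n\in\operatorname{Max}S:\ \hat Z_{\mathfrak n\cap\hat Z}=S_{\mathfrak n}\}.$$
The *Azumaya locus* $\mathcal A$ is the set of $\mathfrak m\in\operatorname{Max}Z$ for which $A_{\mathfrak m}$ is Azumaya over $Z_{\mathfrak m}$. Define $\mathcal A'\subseteq\operatorname{Max}S$ likewise.

**Theorem (Beil).**

1. *Let $\mathfrak q\in\operatorname{Spec}S$ and $\hat{\mathfrak p}=\mathfrak q\cap\hat Z$. The following are equivalent:*
   * *(a) some $\mathfrak n\in U$ contains $\mathfrak q$;*
   * *(b) $A_{\mathfrak p}$ and $A'_{\mathfrak q}$ are Morita equivalent;*
   * *(c) $A_{\mathfrak p}$ is prime, noetherian, and a finitely generated module over its center $Z_{\mathfrak p}$, with PI degree $n$.*
2. *The algebras $A\otimes_Z\operatorname{Frac}\hat Z$, $\ A'\otimes_{Z'}\operatorname{Frac}Z'$, $\ \operatorname{Frac}\hat Z$ and $\operatorname{Frac}Z'$ are Morita equivalent.*
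3. *The map $\mathfrak n\mapsto\mathfrak n\cap\hat Z$ identifies $\mathcal A'\cap U$ with $\mathcal A$.*
4. *For $\mathfrak n\in\operatorname{Max}S$, we have $\mathfrak n\in U\iff\hat Z_{\mathfrak n\cap\hat Z}$ is noetherian $\iff\mathfrak n\cap\hat Z\ne\hat{\mathfrak z}_0$.*

### Previous work and what is new

Parts 1–3 are the main theorem of [1], and I know of no other proof. That proof first shows that non-cancellative pairs become equal in $A_{\mathfrak p}$. It imports more than a dozen results from [2], whose theory is developed further in [3–6]. These include part 4, the theorem that $S$ is a "depiction" of $\hat Z$, and an analysis of minimal non-cancellative pairs. It also uses impressions, noncommutative crepant resolutions and the Artin–Procesi theorem.

What is new here is the proof, which has three steps.

* Once the contracted arrows are invertible, $A$ becomes a matrix ring built from $A'$. This is formal, and no cancellation has to be proved first (Proposition 4).
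* They are invertible at every prime other than $\mathfrak z_0$, because a path that crosses a strip meets a path that runs along it (Proposition 8).
* At $\mathfrak z_0$ the reduced center is not noetherian, by a winding number computation (Proposition 9).

The remaining tools are elementary plane topology and convexity, Hall's marriage theorem, and basic Morita theory.

Several ideas are borrowed, and all are proved below. Inverting the contracted arrows, the matrix ring, and the view of contraction as universal localization are Beil's [1, 2]. So are Lemma 1 [3], the statement of Lemma 5 [5], and the chain of ideals in Proposition 9 [6]. Lemma 2 is standard, and Lemma 7 is a familiar property of planar acyclic graphs. Cutting the plane into sectors by rays is modelled on arguments for consistent dimers [7, 8].

## 2. Weights and homology

Every arrow lies on a unit cycle, so $Q$ and $Q'$ are strongly connected. Unit cycles at neighbouring corners of a vertex share their first or last arrow, so all unit cycles at a vertex are equal in $A$. Let $\sigma\in A$ be the sum of one unit cycle at each vertex.

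Each arrow $a\colon i\to j$ has a return path $a^*$ with $a^*a=\sigma e_i$ and $aa^*=\sigma e_j$. Hence $\sigma$ is central, and each path $p\colon i\to j$ of length $l$ has a return path $p^*$ with
$$p^*p=\sigma^le_i,\qquad pp^*=\sigma^le_j. \tag{2.1}$$
Given a vertex $v$, we can therefore pad with unit cycles to find an integer $h$ and paths $p_i\colon v\to i$ and $p_i'\colon i\to v$ with
$$p_ip_i'=\sigma^he_i\qquad\text{for all } i\in Q_0. \tag{2.2}$$

**Lemma 1.** *The faces of $Q$ and $Q'$ correspond bijectively, $Q_1^*$ is a forest, and every nontrivial cycle of $Q$ has weight different from $1$.*

*Proof.* The relations of $A'$ involve only nontrivial paths. So by (F1), no nontrivial cycle of $Q'$ has weight $1$. All unit cycles of $Q$ have weight $\bar\sigma$, and at least one maps to a unit cycle of $Q'$. Thus $\bar\sigma=\prod x_D\ne1$, and no face is contracted to a vertex.

Euler's formula now gives $|Q_1^*|=|Q_0|-|Q_0'|$. The graph $(Q_0,Q_1^*)$ has $|Q_0'|$ components, so it is a forest. In particular, nontrivial cycles of $Q$ remain nontrivial in $Q'$. ∎

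From now on, a *matching* is a perfect matching of $Q'$. Equivalently, it is a perfect matching of $Q$ **containing no contracted arrow**. Write $[c]\in\mathbb Z^2$ for the homology class of a cycle $c$, which is unchanged by contracting the forest. Let $Q^+\subset\mathbb R^2$ be the lift of $Q$ to the universal cover of the torus.

Let $M$ be the monoid of monomials in $S$. By (F2), each $m\in M$ is the weight of a cycle at any prescribed vertex of $Q'$.

**Lemma 2.** *Let $D$ be a matching. The class and the $D$-degree of a cycle depend only on its weight, and define additive maps on $M$. If $[m]=[m']$, then*
$$m=m'\,\bar\sigma^{\,\deg_Dm-\deg_Dm'}. \tag{2.3}$$
*In particular, $Q^+$ has no nontrivial closed $D$-free path.*

*Proof.* Let $c,c'$ be cycles of $Q'$ of equal weight, and let $p$ be a path from the base of $c$ to that of $c'$. Then $pc=c'p$ in $A'$ by (F1). The relations preserve homotopy class and $D$-degree, so $[c]=[c']$ and $\deg_Dc=\deg_Dc'$. Additivity follows by concatenating cycles at one vertex.

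For any matching $E$, the function $\deg_E-\deg_D$ vanishes on unit cycles, so its value on a cycle depends only on the class. Hence if $[m]=[m']$, the number $\deg_Em-\deg_Em'$ is independent of $E$. This gives (2.3).

A $D$-free cycle of class $0$ therefore has weight $1$, and is trivial by Lemma 1. ∎

Weights grade $A$, and hence $Z$. By Lemma 1 and connectedness, $Z=k\oplus\mathfrak z_0$, where $\mathfrak z_0$ is spanned by the homogeneous central elements of weight different from $1$. The ring $\hat Z$ is spanned by monomials. If $\bar z=m$ is a monomial, then looking at $ze_v$ shows:
$$\text{each monomial in $\hat Z$ is the weight of a cycle at every vertex $v$ of $Q$.} \tag{2.4}$$

## 3. Inverting the contracted arrows

Let $\tilde A\subseteq M_n(B)$ be the ring of matrices whose $(j,i)$ entry lies in $\overline{e_{\psi(j)}A'e_{\psi(i)}}$. By (F2), its diagonal entries range over $S$, and it contains $S$ as scalar matrices. There is an algebra homomorphism
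$$\varphi\colon A\to\tilde A,\qquad \varphi(p)=\bar pE_{ji}\quad\text{for } p\colon i\to j,$$
which sends $z\in Z$ to the scalar $\bar z$. Put $F=\operatorname{Frac}S$.

**Lemma 3.** *The algebra $S$ is finitely generated, and $\tilde A\otimes_SF\cong M_n(F)$. For each prime $\mathfrak q$ of $S$, the algebra $\tilde A_{\mathfrak q}$ is $S_{\mathfrak q}$-linearly Morita equivalent to $A'_{\mathfrak q}$. It is prime, noetherian and finite over $S_{\mathfrak q}$, with PI degree $n$.*

*Proof.* By (F1), $\tilde A$ is the endomorphism ring of the progenerator $\bigoplus_{i\in Q_0}e_{\psi(i)}A'$. This gives the Morita equivalences.

Deleting a closed subpath divides the weight of a path by an element of $M$. So $S$ is generated by the weights of the finitely many cycles without repeated vertices, and $\tilde A$ is a finite $S$-module.

By (2.2), the elements $\bar\sigma^{-h}\varphi(p_jp_i')$ are matrix units in $\tilde A\otimes_SF$, with corner ring $F$. Hence $\tilde A\otimes_SF\cong M_n(F)$. Since $\tilde A$ is torsion-free over $S$, the ring $\tilde A_{\mathfrak q}$ is an $S_{\mathfrak q}$-order in $M_n(F)$. The remaining claims follow. ∎

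Call an arrow $\delta\colon i\to j$ *invertible* in a localization of $A$ if some $\delta^{-1}=e_i\delta^{-1}e_j$ satisfies $\delta^{-1}\delta=e_i$ and $\delta\delta^{-1}=e_j$.

**Proposition 4.** *Let $T\subseteq Z$ be a multiplicative set such that every contracted arrow is invertible in $T^{-1}A$. Then $\varphi$ induces an isomorphism $T^{-1}A\cong T^{-1}\tilde A$.*

*Proof.* For $i,j$ in the same tree of $Q_1^*$, let $g_{ji}\in T^{-1}A$ be the product of arrows and inverse arrows along the tree from $i$ to $j$. Then $g_{lj}g_{ji}=g_{li}$. For a path $a_s\cdots a_1$ of $Q'$ from $\psi(i)$ to $\psi(j)$, put
$$\theta_{ji}(a_s\cdots a_1)=g\,a_s\,g\cdots g\,a_1\,g\ \in\ e_j(T^{-1}A)e_i,$$
where each $g$ carries the unique indices that make the endpoints match. Then
$$\theta_{lj}(x)\,\theta_{ji}(y)=\theta_{li}(xy),\qquad \theta_{ji}(\psi(p))=p\quad\text{for each path } p\colon i\to j\text{ of }Q.$$

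Each defining relation of $A'$ is $\psi(p)=\psi(q)$ for a defining relation $p=q$ of $A$. So these two identities show that the $\theta_{ji}$ respect the relations of $A'$. By (F1) they define a homomorphism $\theta\colon\tilde A\to T^{-1}A$, and $\theta\varphi$ is the localization map. Thus $\theta$ extends to $T^{-1}\tilde A$ as a left inverse of $\varphi$. It is also a right inverse, since $\varphi(g_{ji})=E_{ji}$. ∎

**Lemma 5.** *For each cycle $c$ of $Q$ there is $t\ge 0$ such that $\bar\sigma^t\bar c^{\,N}\in\hat Z$ for all $N\ge0$.*

*Proof.* By (2.1), Proposition 4 applies to the powers of $\sigma$. So each element of $\ker\varphi$ is killed by a power of $\sigma$.

Take $v$ in (2.2) to be the base of $c$. For an arrow $a\colon i\to j$, let $b_a=p_j'ap_i$, a cycle at $v$. Since $b_ac-cb_a\in\ker\varphi$, there is $l$ with $\sigma^lb_ac=\sigma^lcb_a$ for all $a$. Then $\sigma^lb_ac^N=\sigma^lc^Nb_a$ for all $N$. The element $y=\sigma^{l+h}\sum_ip_ic^Np_i'$ commutes with the vertex idempotents, and
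$$ay=\sigma^l\,p_j\,b_ac^N\,p_i'=\sigma^l\,p_j\,c^Nb_a\,p_i'=ya.$$
So $y$ is central, and $\bar y=\bar\sigma^{\,l+2h}\bar c^{\,N}$. ∎

## 4. Two lemmas on matchings

The first lemma is the geometric content of cyclicity.

**Lemma 6.** *There are cycles $c_s$ of $Q$ and matchings $D_s$, indexed by $s\in\mathbb Z/r$, such that:*

* *the classes $u_s=[c_s]$ are nonzero and go once anticlockwise around the origin, with consecutive angles strictly between $0$ and $\pi$;*
* *$c_s$ and $c_{s+1}$ are both $D_s$-free.*

*Proof.* Identify monomials with their exponent vectors, and let $C$ be the real cone spanned by $M$. It lies in the positive orthant. By cyclicity, it is spanned by the weights of finitely many cycles **of $Q$**.

The class map extends to a linear map from the span of $C$ to $\mathbb R^2$. This is onto, because oriented cycles generate the homology of the torus. Its kernel is $\mathbb R\bar\sigma$, by (2.3). So $\dim C=3$. By (2.1), a linear form that is nonnegative on $C$ and zero on $\bar\sigma$ is zero on every cycle. Hence $\bar\sigma$ is interior to $C$.

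Each line parallel to $\bar\sigma$ in the span of $C$ therefore meets $\partial C$ exactly once. So the facets of $C$ project to sectors of angle less than $\pi$ that tile $\mathbb R^2$. Choose cycles $c_s$ of $Q$ whose weights span the edges of $C$, in anticlockwise order.

Fix $s$. Choose a linear form $\lambda$ on exponent vectors with
$$\lambda\ge0\text{ on }C,\qquad \lambda(\bar c_s)=\lambda(\bar c_{s+1})=0,\qquad\lambda(\bar\sigma)=1.$$
Give each arrow $a$ of $Q'$ the length $\lambda(\bar a)$. No cycle has negative length, so the shortest-path distance $d(i)$ from a fixed vertex to $i$ exists. For $a\colon i\to j$, use the standard reweighting
$$w(a)=\lambda(\bar a)+d(i)-d(j)\ \ge\ 0.$$
On cycles, $w$ agrees with $\lambda$. So $w$ sums to $1$ around each face, and vanishes on every arrow of $\psi(c_s)$ and $\psi(c_{s+1})$.

Each arrow separates a clockwise face from an anticlockwise one. Summing $w$ shows that any $l$ faces of one kind adjoin at least $l$ faces of the other kind across arrows with $w>0$. Hall's theorem gives a perfect matching $D_s$ consisting of such arrows. ∎

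**Lemma 7.** *Let $D$ be a matching such that every vertex of $Q$ lies on a nontrivial $D$-free cycle. Then any two $D$-free paths $p,q$ of $Q^+$ with the same endpoints have the same image in $A$.*

*Proof.* The $D$-free subquiver $G$ of $Q^+$ has no sources or sinks. By Lemma 2 it has no oriented cycles. So $p$ and $q$ repeat no vertex, and they visit their common vertices in the same order. Cutting at these vertices, we may assume that $p\cup q$ is a Jordan curve bounding a disc $\Delta$. We use induction on the number of faces in $\Delta$.

Suppose that no arrow of $G$ runs through the interior of $\Delta$. Take a face in $\Delta$ and its arrow $a\in D$. Since $a$ is not on $\partial\Delta$, both faces at $a$ lie in $\Delta$. Deleting $a$ from their boundaries leaves two distinct paths in $G$ with the same endpoints. These paths lie in $\partial\Delta$, so they are $p$ and $q$. Thus $p=q$ is a defining relation.

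Otherwise, prolong an interior arrow of $G$ forwards and backwards in $G$ until it reaches $\partial\Delta$. This is possible because $G$ has no sources, sinks or cycles. Continue along $\partial\Delta$ to obtain a path $b\ne p,q$ in $G\cap\Delta$ with the same endpoints as $p$ and $q$. The discs enclosed between $p$ and $b$, and between $b$ and $q$, are properly contained in $\Delta$. By induction, $p=b=q$ in $A$. ∎

## 5. Away from $\mathfrak z_0$, and at $\mathfrak z_0$

Fix $c_s,u_s,D_s$ as in Lemma 6. Fix one $t$ for which Lemma 5 holds for all the $c_s$.

**Proposition 8.** *If $\mathfrak p\ne\mathfrak z_0$ is a prime of $Z$, then every contracted arrow $\delta\colon i\to j$ is invertible in $A_{\mathfrak p}$.*

*Proof.* If $\sigma\notin\mathfrak p$, use (2.1). So let $\sigma\in\mathfrak p$. Choose a homogeneous $z\in\mathfrak z_0\setminus\mathfrak p$, scaled so that $\bar z$ is a monomial $m\neq1$. Put $u=[m]$.

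*Step 1: if $u$ lies in the closed sector spanned by $u_s$ and $u_{s+1}$, then $\deg_{D_s}m=0$.*

Write $lu=\alpha u_s+\beta u_{s+1}$ with integers $l\ge1$ and $\alpha,\beta\ge0$. By (2.3),
$$m^l=\bar c_s^{\,\alpha}\,\bar c_{s+1}^{\,\beta}\,\bar\sigma^{\,l\deg_{D_s}m}.$$
If $\deg_{D_s}m>0$, Lemma 5 gives $m^{l(2t+1)}\in\bar\sigma\hat Z\subseteq\hat{\mathfrak p}$. This contradicts $z\notin\mathfrak p$.

In particular $u\ne0$, since otherwise the displayed formula gives $m=1$.

*Step 2: there are matchings $D^\pm$ with $\deg_{D^\pm}m=0$, and $D^\pm$-free cycles $c^\pm$ of $Q$ whose classes lie strictly on opposite sides of the line $\mathbb Ru$.*

If $u$ lies strictly between $u_s$ and $u_{s+1}$, take the pairs $(c_s,D_s)$ and $(c_{s+1},D_s)$. If $u$ is a positive multiple of $u_s$, take $(c_{s-1},D_{s-1})$ and $(c_{s+1},D_s)$. Step 1 applies in both cases.

*Step 3: a return path for $\delta$.*

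By (2.4), each vertex $v$ has a cycle $\gamma_v$ of weight $m$. It has class $u$ and is both $D^+$-free and $D^-$-free. Lift $\delta$ to an arrow $\tilde\imath\to\tilde\jmath$ of $Q^+$. Let $L$ be the bi-infinite path through $\tilde\imath$ that repeats $\gamma_i$. It runs from one end to the other of a strip parallel to $u$.

The cycles $\gamma_j$ and $c^\pm$ have independent classes, so they meet on the torus. Let $\rho^\pm$ be the infinite $D^\pm$-free path from $\tilde\jmath$ that follows $\gamma_j$ to a vertex of $c^\pm$ and then repeats $c^\pm$. The paths $\rho^+$ and $\rho^-$ start together and end up on opposite sides of the strip. So one of them meets $L$. Let $D$ be its matching.

Follow that path to $L$, and then follow $L$ to a vertex $\tilde\imath+Nu$ with $N\ge1$. This gives a $D$-free path $b\colon j\to i$ of $Q$. Since $\delta\notin D$, both $b\delta$ and $\delta b$ are $D$-free cycles of class $Nu$.

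*Step 4: the inverse.*

The element $z^Ne_i$ is a linear combination of cycles at $i$ of weight $m^N$, with coefficients summing to $1$. Each of these cycles is $D$-free of class $Nu$, so it equals $b\delta$ by Lemma 7. (The cycles $\gamma_v$ supply the hypothesis of that lemma.) Thus $b\delta=z^Ne_i$, and likewise $\delta b=z^Ne_j$. So $z^{-N}b$ is inverse to $\delta$. ∎

**Proposition 9.** *The algebra $A_{\mathfrak z_0}$ is neither prime nor Azumaya, and the ring $\hat Z_{\hat{\mathfrak z}_0}$ is not noetherian.*

*Proof.* **Not prime.** Each element of $Z\setminus\mathfrak z_0$ has a nonzero scalar as its lowest homogeneous component. So it is not a zero divisor in $A$, and $A$ embeds in $A_{\mathfrak z_0}$. Since $A$ is non-cancellative, (2.1) gives paths $p\ne q$ with $\sigma^l(p-q)=0$ for some $l$. But a nonzero central element of a prime ring is not a zero divisor.

**Not Azumaya.** Since $A\neq A'$, the forest $Q_1^*$ contains an arrow $\delta$, so $n\ge2$. The algebra $A_{\mathfrak z_0}/\mathfrak z_0A_{\mathfrak z_0}$ maps onto $k^n$, so it is not simple.

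**Not noetherian.** Suppose that $\hat Z_{\hat{\mathfrak z}_0}$ is noetherian. For each $s$, its ideal generated by all the $\bar\sigma^t\bar c_s^{\,l}$ is then generated by finitely many of them. Clearing denominators and cancelling $\bar\sigma^t$ gives
$$f\,\bar c_s^{\,N}=\sum_{l<N}f_l\,\bar c_s^{\,l}\qquad(f,f_l\in\hat Z),$$
where $f$ has nonzero constant term. The monomial $\bar c_s^{\,N}$ occurs on the left, so some $f_l$ involves the monomial $\bar c_s^{\,N-l}$. That monomial lies in $\hat Z$, since $\hat Z$ is spanned by monomials. Replacing each $c_s$ by a power, we may assume that $\bar c_s\in\hat Z$. By (2.4), every vertex then has a cycle of weight $\bar c_s$.

Lift $\delta$ to an arrow $\tilde\imath\to\tilde\jmath$ of $Q^+$. By repeating these cycles, form an infinite path $O_s$ starting at $\tilde\jmath$ and an infinite path $I_s$ ending at $\tilde\imath$, both of period $u_s$. The paths $I_s,O_s,O_{s+1}$ and the arrow $\delta$ are all $D_s$-free. If $I_s$ met $O_s$ or $O_{s+1}$, there would be a closed $D_s$-free path through $\delta$ in $Q^+$, contrary to Lemma 2. So $I_s$ misses both.

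Let $\Gamma_s$ be the closed curve that follows $O_s$ from $\tilde\jmath$ to $\tilde\jmath+Nu_s$, goes straight to $\tilde\jmath+Nu_{s+1}$, and returns backwards along $O_{s+1}$. The path $I_s$ stays within bounded distance of the half-line $\tilde\jmath-\mathbb R_{\ge0}u_s$. So for large $N$ it also misses the straight segment. Thus $I_s$ joins $\tilde\imath$ to infinity without meeting $\Gamma_s$, and $\Gamma_s$ has winding number $0$ about $\tilde\imath$.

In $\sum_s\Gamma_s$ the paths $O_s$ cancel, leaving the polygon with vertices $\tilde\jmath+Nu_s$. For large $N$ this polygon has winding number $1$ about $\tilde\imath$, a contradiction. ∎

## 6. Proof of the theorem

Let $\mathfrak p\ne\mathfrak z_0$ be a prime of $Z$, and put $T=Z\setminus\mathfrak p$. Propositions 8 and 4 give $A_{\mathfrak p}\cong T^{-1}\tilde A$.

The center of $A_{\mathfrak p}$ is $Z_{\mathfrak p}$, because $A$ is a finitely generated algebra. A central element of $T^{-1}\tilde A$ commutes with the $E_{ii}$ and with the images of the arrows, so that center consists of the scalars $T^{-1}S$. Hence
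$$Z_{\mathfrak p}\cong\hat Z_{\hat{\mathfrak p}}=T^{-1}S.$$
This ring is local. So exactly one prime $\mathfrak q$ of $S$ lies over $\mathfrak p$, and $T^{-1}S=S_{\mathfrak q}$. We have proved:
$$\text{for }\mathfrak p\ne\mathfrak z_0,\qquad Z_{\mathfrak p}\cong\hat Z_{\hat{\mathfrak p}}=S_{\mathfrak q}\quad\text{and}\quad A_{\mathfrak p}\cong\tilde A_{\mathfrak q}. \tag{6.1}$$

**Part 4.** If $\mathfrak n\cap\hat Z\ne\hat{\mathfrak z}_0$, then $\hat Z_{\mathfrak n\cap\hat Z}=S_{\mathfrak n}$ by (6.1), and this ring is noetherian. Otherwise $\hat Z_{\mathfrak n\cap\hat Z}$ is not noetherian, by Proposition 9, so it differs from $S_{\mathfrak n}$.

**Part 1.** Since $S$ is finitely generated, $\mathfrak q$ is the intersection of the maximal ideals containing it. So by part 4, (a) is equivalent to $\hat{\mathfrak z}_0\not\subseteq\mathfrak q$, that is, to $\mathfrak p\ne\mathfrak z_0$.

If $\mathfrak p\ne\mathfrak z_0$, then (b) and (c) hold by (6.1) and Lemma 3.

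If $\mathfrak p=\mathfrak z_0$, then $A_{\mathfrak p}$ is not prime, by Proposition 9, so (c) fails. Condition (b) fails too, because primeness is Morita invariant and $A'_{\mathfrak q}$ is Morita equivalent to the prime ring $\tilde A_{\mathfrak q}$.

**Part 2.** Take $\mathfrak q=0$. Then $\sigma\notin\mathfrak p$, so $\mathfrak p\neq\mathfrak z_0$. By (6.1), $\operatorname{Frac}\hat Z=F=\operatorname{Frac}Z'$ and $A\otimes_ZF\cong\tilde A\otimes_SF$. By Lemma 3, this algebra is $M_n(F)$ and is Morita equivalent to $A'\otimes_{Z'}F$.

**Part 3.** The correspondence $\mathfrak q\leftrightarrow\mathfrak p$ in (6.1) preserves maximality. Indeed, if $\mathfrak q$ is maximal then $Z/\mathfrak p=S/\mathfrak q=k$. If $\mathfrak p$ is maximal, then $S/\mathfrak q$ lies between $Z/\mathfrak p$ and the common residue field, which is $Z/\mathfrak p$.

So $\mathfrak n\mapsto\mathfrak m$, where $\hat{\mathfrak m}=\mathfrak n\cap\hat Z$, is a bijection $U\to\operatorname{Max}Z\setminus\{\mathfrak z_0\}$. It is an isomorphism of varieties: for nonzero $f\in\hat{\mathfrak z}_0$, the inclusion $\hat Z[f^{-1}]\subseteq S[f^{-1}]$ is an equality at every prime, and hence an equality.

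For $\mathfrak n\in U$, the algebras $A_{\mathfrak m}\cong\tilde A_{\mathfrak n}$ and $A'_{\mathfrak n}$ are Morita equivalent over their common center $S_{\mathfrak n}$. So one is Azumaya exactly when the other is. Finally, $\mathfrak z_0\notin\mathcal A$ by Proposition 9. Hence $\mathcal A\cong\mathcal A'\cap U$. ∎
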